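\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A short proof of Pach's tangency conjecture\\ for $x$-monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every two of $n$ $x$-monotone curves have exactly one common point and that no point lies on three of them.
Ackerman and Keszegh showed that at most $1160n$ pairs of the curves touch, which confirms a conjecture of Pach for such curves.
We give a short, self-contained proof of their theorem, with the bound $18n$.
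\end{abstract}

\section{Introduction}

This note concerns how often pairwise intersecting $x$-monotone curves can touch.
By a \emph{curve} we mean a Jordan arc in the plane; it is \emph{$x$-monotone} if each vertical line meets it at most once.
A family of curves is \emph{$1$-intersecting} if no two of its members have more than one common point.
Such a point is a \emph{crossing} if it is interior to both curves and each of them passes there from one side of the other to the opposite side.
Otherwise it is a \emph{tangency}, and the two curves \emph{touch}.
In all the families that we consider no point lies on three curves, so counting tangencies is the same as counting touching pairs.

A $1$-intersecting family of $n$ curves can have $\Omega(n^{4/3})$ tangencies, even if the curves are $x$-monotone~\cite{PS91,AK24}.
According to Pach, the count should become linear once disjoint pairs are forbidden.

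\begin{conj}[Pach, see~\cite{AK24}]\label{conj:pach}
If every two of $n$ curves have exactly one common point and no point lies on three of them, then they form $O(n)$ tangencies.
\end{conj}

The case in which the endpoints of the curves lie in a bounded number of faces of their arrangement is due to Gy\"orgyi, Hujter and Kisfaludi-Bak~\cite{GHK18}.
Ackerman and Keszegh~\cite{AK24} settled the $x$-monotone case, with the bound $1160n$.
Their proof, the only one we know of, is a long analysis of configurations.
We give a much shorter one, which also yields a better constant.

\begin{thm}\label{thm:main}
Let $\cC$ be a family of $n$ $x$-monotone curves such that every two of them have exactly one common point and no point lies on three of them.
Then $\cC$ has at most $18n$ tangencies.
\end{thm}

The outer plan of the proof comes from~\cite{AK24}.
One cuts the plane along a vertical line that meets every curve, and sorts the tangencies according to whether the projections of the two curves to the $x$-axis are nested.
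Nested tangencies are bounded by finding forests in a graph of tangencies, and the others by excluding long increasing walks.
Propositions~\ref{prop:chain} and~\ref{prop:reds} and the first step of Proposition~\ref{prop:peak} are also essentially taken from~\cite{AK24}, as is the idea of carrying an invariant around a cycle, starting from its lowest curve.
We prove everything that we use.

The two central arguments are new.
In the nested case, a two-line observation shows that all the curves of a cycle meet its lowest curve on the same side of the vertical line.
This lets us use a simpler invariant, that of passing over one particular endpoint, which propagates along the cycle with no subcases.
In the non-nested case, we show that in an increasing walk of four edges the middle curve starts later than the first and the last curve.
This cannot hold for two such walks shifted by two steps, so increasing walks are short.

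\paragraph{Related Work.}
For arbitrary curves, the best bound known in the setting of Conjecture~\ref{conj:pach} is $O(n^{3/2})$~\cite{AK26}.
The same paper shows that the maximum is $n-1$ for bi-infinite $x$-monotone curves, and Fuladi and Saghafian~\cite{FS26} characterized the graphs of tangencies of bi-infinite curves, monotone or not.
These last two results do not cover curves with endpoints, which are the source of the difficulty in Theorem~\ref{thm:main}.
When disjoint pairs are allowed, $n$ $x$-monotone $1$-intersecting curves have $O(n^{4/3}(\log n)^{1/3})$ tangencies~\cite{AK26}, a slight improvement of a bound of Pach and Sharir~\cite{PS91}.
Linear bounds are also known for pairwise intersecting pseudo-parabolas and pseudo-circles~\cite{ANPPSS04,ADKPR24}.

\section{Proof of Theorem~\ref{thm:main}}

We regard a curve $c\in\cC$ as a continuous function on an interval $[L(c),R(c)]$, and write $I(c,d)$ for the $x$-coordinate of the common point of $c$ and $d$.
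Prolong the curves slightly, without creating common points or turning tangencies into crossings, so that every common point is interior to both of its curves and the $2n$ numbers $L(c),R(c)$ are distinct.
The open intervals $(L(c),R(c))$ intersect pairwise, so they share an open interval.
After a translation we may therefore assume that $L(c)<0<R(c)$ for every $c$ and that no two curves meet on the $y$-axis.
In particular, a curve that is defined at $t$ is defined everywhere between $0$ and $t$.

An inequality between two curves always refers to the points where both are defined.
Two facts will be used without comment.
First, $c-d$ has a constant sign on each side of $I(c,d)$, and the two signs differ exactly when $c$ and $d$ cross.
Second, if $b\le r$ and a third curve meets $r$ at a point where $b$ is defined, then it is \emph{strictly} above $b$ there, since no point lies on three curves; the same holds upside down.

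If $b$ and $r$ touch and $b\le r$, then $b$ is the \emph{lower} and $r$ the \emph{upper} curve of the tangency.
As in~\cite{AK24}, there are four types of tangencies:
\[
\begin{array}{ll}
\text{Type 1: } L(r)<L(b)<R(b)<R(r), \quad & \text{Type 2: } L(b)<L(r)<R(r)<R(b),\\[2pt]
\text{Type 3: } L(r)<L(b)<R(r)<R(b), \quad & \text{Type 4: } L(b)<L(r)<R(b)<R(r).
\end{array}
\]
Reflection in the $x$-axis exchanges Type~1 with Type~2 and Type~3 with Type~4.

\begin{prop}\label{prop:chain}
No curve is the upper curve of one tangency and the lower curve of another tangency of the same type.
\end{prop}

\begin{proof}
Suppose that $a\le b$ and $b\le c$ are tangencies of the same type.
Then $L(b)$ is strictly between $L(a)$ and $L(c)$, and $R(b)$ is strictly between $R(a)$ and $R(c)$.
Hence $b$ is defined at $I(a,c)$, where it is forced through the common point of $a$ and $c$.
\end{proof}

Once a type is fixed, we call the lower curves of the tangencies of that type \emph{blue} and their upper curves \emph{red}.
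The sets $\cB$ of blue curves and $\cR$ of red curves are disjoint by Proposition~\ref{prop:chain}.
Let $G$ be the bipartite graph on $\cB\cup\cR$ in which $br$ is an edge if $b$ and $r$ form a tangency of the fixed type with $I(b,r)>0$.
The edges at any one vertex have distinct $x$-coordinates, and we order them from left to right.

\subsection{Bounding tangencies of Type~1 or~2}

Here the fixed type is~2, so a blue curve is defined wherever any of its neighbors is.
The plan is to discard one edge at each red curve and to split the remaining edges into two forests.

\begin{lem}\label{lem:nested}
At most $8n$ tangencies are of Type~1 or~2.
\end{lem}

\begin{proof}
Reflection in the $y$-axis preserves Type~2.
Using both reflections, we see that it suffices to show that $G$ has at most $2n$ edges.
Our tool is the fact that a curve cannot get from below a blue curve to one of its red neighbors without crossing the blue curve.

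\begin{obs}\label{obs:shield}
Let $br$ be an edge of $G$, with $b$ blue, and let $d$ be a third curve such that $d(t)<b(t)$ for some $t$.
Then $d$ crosses $b$ strictly between $t$ and $I(d,r)$.
In particular, $d$ meets $b$ and $r$ on the same side of the line $x=t$.
\end{obs}

Indeed, $b$ is defined at $I(d,r)$, and $d$ is above $b$ there.

\emph{Mark} the rightmost edge at every red curve that has an edge.

\begin{prop}\label{prop:reds}
Let $c$ be blue and let $cr_0$ and $cr_1$ be edges with $I(c,r_0)<I(c,r_1)$.
If $cr_1$ is unmarked, then $r_0<r_1$ to the left of $I(c,r_0)$.
\end{prop}

\begin{proof}
Put $x_i=I(c,r_i)$, and take an edge $br_1$ with $I(b,r_1)>x_1$.
We have $b(x_1)<r_1(x_1)=c(x_1)$.
By Observation~\ref{obs:shield}, applied to the edges $cr_1$ and $cr_0$, the curve $b$ meets $r_1$, $c$ and $r_0$ on the same side of $x=x_1$, that is, to the right of it.
So $r_0$ is defined at $x_1$.
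Now $r_0<r_1$ at $x_0$ and $r_0>r_1$ at $x_1$, so these curves cross between $x_0$ and $x_1$, and the claim follows.
\end{proof}

Let $\cR_1$ consist of the red curves that are the lower curve of some tangency of Type~1, and let $\cR_2=\cR\setminus\cR_1$.
No two curves of $\cR_2$ form a tangency of Type~1, and by Proposition~\ref{prop:chain} the same is true of $\cR_1$.

\begin{prop}\label{prop:forest}
For $j=1,2$, the unmarked edges between $\cB$ and $\cR_j$ form a forest.
\end{prop}

\begin{proof}
Suppose that they contain a cycle, and let $c$ be the blue curve of the cycle for which $c(0)$ is smallest.
Write the cycle as
\[
c,\ r_1,\ b_1,\ r_2,\ b_2,\ \dots,\ r_m,\ b_m,\ r_0,\ c,
\]
in the direction for which $I(c,r_0)<I(c,r_1)$.
Since $c(0)<b_i(0)$ for all $i$, Observation~\ref{obs:shield} shows that $c$ meets the curves $r_1,b_1,r_2,\dots,b_m$ all on the same side of the $y$-axis.
This is the right side, as $I(c,r_1)>0$.
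The observation then gives, for $1\le i\le m$,
\begin{equation}\label{eq:lowest}
0<I(b_i,c)<I(r_i,c), \qquad\text{and}\qquad b_i<c \ \text{ to the right of } I(b_i,c).
\end{equation}

Let $k$ be the smallest index such that $b_k$ touches $r_0$ from below, in a tangency of any type and on either side of the $y$-axis.
It exists because $b_mr_0$ is an edge.
Put $\lambda=L(r_0)<0$, and call a curve $d$ a \emph{cap} if
\[
I(d,b_k)<\lambda \qquad\text{and}\qquad d(\lambda)>r_0(\lambda).
\]
Thus a cap meets $b_k$ and then passes over the left endpoint of $r_0$.
(The first condition ensures that $d$ and $b_k$ are defined at $\lambda$.)
We show that $r_1,b_1,\dots,b_{k-1},r_k$ are all caps.
Then $I(r_k,b_k)<0$, which is impossible since $b_kr_k$ is an edge.

\medskip\noindent\emph{The curve $r_1$ is a cap.}
Let $y=I(r_1,b_k)$ and $x_0=I(c,r_0)$.
If $y\ge x_0$, then $b_k$ is above $c$ at $0$, below $c$ at $x_0$ (because $b_k\le r_0$), and above $c$ at $y$ (because $c\le r_1$), so it meets $c$ twice.
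If $\lambda\le y<x_0$, then $b_k(y)\le r_0(y)<r_1(y)$ by Proposition~\ref{prop:reds}, contrary to the definition of $y$.
Hence $y<\lambda$, and Proposition~\ref{prop:reds} gives $r_1(\lambda)>r_0(\lambda)$.

\medskip\noindent\emph{If $i<k$ and $r_i$ is a cap, then so is $b_i$.}
Let $z=I(r_i,c)$, which is positive by~\eqref{eq:lowest}.
We first note that $r_i$ crosses $r_0$.
Otherwise $c\le r_0\le r_i$, so $r_0$ is not defined at $z$, and $L(r_i)<\lambda<R(r_0)<z<R(r_i)$.
This is a tangency of Type~1 within $\cR_j$, which we have excluded.
Consequently $r_i>r_0$ to the left of $v=I(r_i,r_0)$, and $r_i<r_0$ to the right of it.

Let $w=I(b_i,r_0)$.
At $w$ the curve $b_i$ is above $c$, so $w<z$ by~\eqref{eq:lowest}.
Thus $r_i$ is defined at $w$, and $r_i(w)>b_i(w)=r_0(w)$, whence $w<v$.
Since $b_i(v)<r_i(v)=r_0(v)$, we get $b_i<r_0$ to the right of $w$.
But $b_i$ does not touch $r_0$ from below, as $i<k$, so $b_i>r_0$ to the left of $w$.
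In particular $b_i(\lambda)>r_0(\lambda)\ge b_k(\lambda)$.
By Observation~\ref{obs:shield}, the curve $b_k$ meets $b_i$ on the same side of $x=\lambda$ as it meets $r_i$, so $I(b_i,b_k)<\lambda$.

\medskip\noindent\emph{If $i<k$ and $b_i$ is a cap, then so is $r_{i+1}$.}
We have $b_k(\lambda)\le r_0(\lambda)<b_i(\lambda)$, so Observation~\ref{obs:shield} gives $I(r_{i+1},b_k)<\lambda$.
Then $r_{i+1}(\lambda)\ge b_i(\lambda)>r_0(\lambda)$.
\end{proof}

Adding up the marked edges and the two forests, we find that $G$ has at most
\[
|\cR|+(|\cB|+|\cR_1|)+(|\cB|+|\cR_2|)=2(|\cB|+|\cR|)\le 2n
\]
edges. This proves Lemma~\ref{lem:nested}.
\end{proof}

\subsection{Bounding tangencies of Type~3 or~4}

Now the fixed type is~4, so a blue curve starts before and ends before each of its neighbors.
Call a walk in $G$ \emph{increasing} if the $x$-coordinates of its tangencies strictly increase.
We show that an increasing walk that starts at a red curve has at most five edges, and then count the edges of $G$ by repeatedly deleting the rightmost ones.
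That a graph without long increasing walks is sparse goes back to Graham and Kleitman~\cite{GK73}, and the deletion argument is a simplified form of the proof of R\"odl's lemma given in~\cite{AK24}.

\begin{lem}\label{lem:non-nested}
At most $10n$ tangencies are of Type~3 or~4.
\end{lem}

\begin{proof}
The geometry is all contained in the following statement.

\begin{prop}\label{prop:peak}
If $r_1,b_1,r_2,b_2,r_3$ is an increasing walk and $r_1$ is red, then $L(r_1)<L(r_2)$ and $L(r_3)<L(r_2)$.
\end{prop}

\begin{proof}
Let $x_1<x_2<x_3<x_4$ be the $x$-coordinates of the four tangencies.
Both $r_1$ and $r_2$ end after $b_1$, so they are defined on $[x_1,x_2]$.
We have $r_1<r_2$ at $x_1$ and $r_1>r_2$ at $x_2$, so they cross in between.
In the same way $r_2$ and $r_3$ cross between $x_3$ and $x_4$. Hence
\begin{equation}\label{eq:reds}
r_1>r_2 \ \text{ for } x\ge x_2, \qquad\text{and}\qquad r_3>r_2 \ \text{ for } x\le x_3.
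\end{equation}

Let $y=I(r_1,b_2)$.
If $y\ge x_2$, then $r_2$ is defined at $y$, as it ends after $b_2$, and $r_1(y)>r_2(y)\ge b_2(y)$, which is absurd.
So $y<x_2$.
As $b_1$ starts before $r_1$, it is defined at $y$, and $b_2(y)=r_1(y)>b_1(y)$.
On the other hand, $b_2(x_2)<r_2(x_2)=b_1(x_2)$.
Therefore
\begin{equation}\label{eq:blues}
b_2>b_1 \ \text{ for } x\le y, \qquad\text{and}\qquad b_2<b_1 \ \text{ for } x\ge x_2.
\end{equation}
It follows that $R(b_1)<x_3$, since otherwise $b_2(x_3)=r_2(x_3)>b_1(x_3)$.

Let $z=I(r_3,b_1)$, so that $z<x_3$.
If $z\le y$, then $b_2$ is defined at $z$, as it starts before $r_3$, and $r_3(z)\ge b_2(z)>b_1(z)$ by~\eqref{eq:blues}.
If $z\ge L(r_2)$, then $r_3(z)>r_2(z)\ge b_1(z)$ by~\eqref{eq:reds}.
Both conclusions contradict the definition of $z$, so $y<z<L(r_2)$.
Finally, $L(r_1)\le y$ and $L(r_3)\le z$.
\end{proof}

There is thus no increasing walk $r_1,b_1,r_2,b_2,r_3,b_3,r_4$ with $r_1$ red: its first four edges would give $L(r_3)<L(r_2)$, and its last four $L(r_2)<L(r_3)$.

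Now delete edges of $G$ in five rounds.
In rounds $1$, $3$ and $5$ delete the rightmost remaining edge at every blue curve, and in rounds $2$ and $4$ do so at every red curve.
An edge that survives a round shares its endpoint of that round's color with an edge further to the right that survived all the earlier rounds.
So an edge $r_1b_1$ that survived all five rounds would extend, one step for each of the rounds $5,4,3,2,1$, to a walk of the kind just excluded.
Hence no edge survives, and $G$ has at most $3|\cB|+2|\cR|$ edges.

A half-turn about the origin preserves Type~4 and exchanges the colors, so at most $2|\cB|+3|\cR|$ tangencies of Type~4 lie to the left of the $y$-axis.
Altogether there are at most $5(|\cB|+|\cR|)\le 5n$ tangencies of Type~4, and by reflection at most $5n$ of Type~3.
\end{proof}

Lemmas~\ref{lem:nested} and~\ref{lem:non-nested} together give the bound $18n$ of Theorem~\ref{thm:main}. \qed

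\section{Discussion}

A construction presented in~\cite{AK24}, and credited there to a referee, has $\lfloor 3.5n\rfloor-8$ tangencies.
The best constant in Theorem~\ref{thm:main} is therefore between $3.5$ and $18$.
Our count treats the four types and the two sides of the $y$-axis almost independently, so it is natural to look for an improvement in the way they restrict one another.

Conjecture~\ref{conj:pach} remains open for arbitrary curves.
Every step above compares curves along vertical lines, and we do not know what could replace Observation~\ref{obs:shield} or the order of the left endpoints when the curves are not $x$-monotone.

\end{document}
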